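\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bh}{{\boldsymbol h}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\cone}{{\rm cone}\,}
\newcommand{\eop}{{\hfill $\Box$}\medskip}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large\textbf{#1}}\end{center}\medskip}
\newcommand{\subsect}[1]{\medskip\begin{center}\textbf{#1}\end{center}\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
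\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newtheorem{defi}{Definition}

\title{Autopolar polyhedra: construction, density, and symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An explicit formula is found that turns any piecewise-linear antinorm on the positive orthant into a self-dual piecewise-linear antinorm. It produces all autopolar conic polyhedra in every dimension and shows that they are dense among autopolar conic bodies. The construction works for cones and polytopes with any prescribed finite group of symmetries and dualities, provided that at least one polyhedral example exists. We determine exactly when it exists. In particular, we find all orthogonal maps that take some polytope to its polar. Applications to spherical bodies of constant width, to polyhedral approximation of self-polar bodies, and to piecewise isometries are given.

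\begin{flushright}
\textbf{AMS 2020} {\em Mathematical Subject Classification: 52A21, 52B11, 52B15, 52A27}
\end{flushright}
\end{abstract}

\sect{1. Introduction}

Let $\re^d_+$ be the positive orthant. We deal with continuous antinorms only.

\begin{defi}\label{d.anti}
An {\em antinorm} is a continuous concave positively homogeneous function $f:\re^d_+\to\re_+$ that is not identically zero. Its {\em dual} is
$$
f^*(\by)\ =\ \inf_{f(\bx)>0}\ \frac{(\bx,\by)}{f(\bx)}\,,\qquad \by\in\re^d_+ .
$$
If $f^*=f$, then $f$ is {\em self-dual} and its ball $\{\bx\in\re^d_+\mid f(\bx)\ge1\}$ is {\em autopolar}. The ball of a piecewise-linear antinorm is a {\em conic polyhedron}.
\end{defi}

In the plane, an autopolar polygon is built by choosing one half of its boundary and taking the polar of that half as the other one~\cite{P22}. For $d\ge3$ the boundary has no natural halves. Adding a vertex to a polyhedron cuts its polar by a hyperplane and creates new vertices there, so a naive construction has no reason to stop. The same difficulty arises for polyhedral self-dual cones and for polytopes congruent to their polars. In all these settings there are three basic questions. How does one obtain all the polyhedral self-dual objects? Do they approximate the non-polyhedral ones? Which symmetries can they have?

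We answer these questions in every dimension. In Section~2 we show that a single polyhedral self-polar cone generates all the others by one formula (Theorem~\ref{th.comp}). In Section~3 this gives an explicit description of all autopolar conic polyhedra, a criterion for a finite set to lie in one of them, and their density (Theorems~\ref{th.anti} and~\ref{th.dense}). Section~4 contains the main result, Theorem~\ref{th.crit}. For an arbitrary finite group of symmetries and dualities, it decides whether a polyhedral self-polar cone exists, in terms of the linear action of the group. Together, Theorems~\ref{th.comp} and~\ref{th.crit} give an alternative: either there are no polyhedral solutions at all, or they are dense among all solutions. The answer can be unexpected. For example, autopolar conic polyhedra in $\re^{k+l}_+$, $k,l\ge2$, that are symmetric in the first $k$ and in the last $l$ variables exist precisely when $k$ and $l$ are both odd (Theorem~\ref{th.sym}). Open problems are collected in Section~5. In Section~6 we apply the results to self-polar polytopes, to bodies of constant width, and to piecewise isometries.
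\smallskip

\textbf{Related works}. Protasov~\cite{P22} classified the self-dual antinorms for $d=2$. For $d\ge3$, he asked for a characterization of self-dual antinorms, for autopolar polyhedra that are not lifted from smaller dimensions, and whether the symmetric self-dual antinorm is unique. The first such polyhedra were found by Makarov~\cite{M23}. Makarov and Protasov~\cite{MP24} constructed infinite families of them by gluing two parts along a hyperplane. They showed that this method is not exhaustive already for $d=3$ and left the classification open.

A cone contained in its dual extends to a self-dual cone by a maximality argument, see~\cite{BF76} and, for general dualities,~\cite{ASW23}. That argument gives no polyhedra. Polytopes equal to an orthogonal image of their polar were studied by Jensen~\cite{J21}. Han~\cite{H24} proved that bodies of constant width $\pi/2$ on the two-dimensional sphere are approximated by polygons of constant width, which is the density statement for self-dual cones in $\re^3$. The groups of automorphisms and dualities of self-dual maps on the two-dimensional sphere were listed by B.~and~H.~Servatius~\cite{SS95}. Theorem~\ref{th.crit} is a metric counterpart of that list in all dimensions.

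Two ideas are borrowed. Formula~(\ref{eq.C}) is a conic version of the kernel average of Bauschke and Wang~\cite{BW09}; a related self-conjugate average appears in~\cite{PZ05}. We use it with a polyhedral self-polar cone in place of the quadratic kernel. In subsection~4.2 a polytope is enlarged one small piece at a time, in the spirit of B\"uckner's completion of a set to a body of constant width~\cite{B36}.
\smallskip

\textbf{Notation}. Vectors are written in bold, $(\bx,\by)$ is the scalar product, $|\bx|$ is the Euclidean norm, $B_r(\bx)$ is a closed ball, and $B=B_1(0)$. Inequalities between vectors are coordinatewise. The polar of a set $X$ is $X^\circ=\{\by\mid(\bx,\by)\le1,\ \bx\in X\}$; for a cone, the bound $1$ can be replaced by $0$. A {\em cone} is a closed convex cone, which may contain lines and may have empty interior. A cone $C$ is {\em self-dual} if $C^\circ=-C$. Cones converge if their intersections with $B$ converge in the Hausdorff metric. All convex bodies and polytopes, unless they are auxiliary neighbourhoods or pieces of other polytopes, contain the origin in their interior.

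\sect{2. Completion of cones}

Let a finite group $\Gamma$ act on a Euclidean space $V$ by orthogonal operators, not necessarily faithfully, and let $\chi:\Gamma\to\{1,-1\}$ be a surjective homomorphism. An element $\gamma$ is {\em even} if $\chi(\gamma)=1$ and {\em odd} otherwise. The even elements will be symmetries, and the odd ones will be dualities.

\begin{defi}\label{d.sp}
Let $P$ be a cone or a convex body such that $\gamma P=P$ for all even $\gamma$. It is called {\em admissible} if $\gamma P\subset P^\circ$ for all odd $\gamma$, and {\em self-polar} if $\gamma P=P^\circ$ for all odd $\gamma$. We write ``$\Gamma$-self-polar'' when the group has to be specified.
\end{defi}

Fix an odd element $\sigma$. If $P$ is invariant under the even elements, then so is $P^\dagger=\sigma P^\circ$, and this set does not depend on $\sigma$. We have
\begin{equation}\label{eq.dag}
\sigma P^\dagger\ =\ P^\circ,\qquad (P^\dagger)^\circ\ =\ \sigma P .
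\end{equation}
The operation $\dagger$ is an involution that reverses inclusions. The set $P$ is admissible if $P\subset P^\dagger$ and self-polar if $P=P^\dagger$. Every self-polar set containing $P$ lies in $P^\dagger$.

\begin{ex}\label{ex.1}
{\em Let $\Gamma=\{I,-I\}$, where $-I$ is odd. Then the self-polar cones are the self-dual ones, and a cone is admissible if all scalar products of its vectors are nonnegative. The positive orthant is a polyhedral self-polar cone.}
\end{ex}

\begin{theorem}\label{th.comp}
Let $C_0$ be a self-polar cone and let $P$ be a cone invariant under the even elements. Suppose that either $P$ and $C_0$ are polyhedral, or there are $\bp\in{\rm int}\,P$ and $\bu\in{\rm int}\,P^\dagger$ with $\bu-\bp\in{\rm int}\,C_0$. Then
\begin{equation}\label{eq.C}
C\ =\ \bigl\{\,\bp+\bu\ \bigm|\ \bp\in P,\ \ \bu\in P^\dagger,\ \ \bu-\bp\in C_0\,\bigr\}
\end{equation}
is a self-polar cone, which is polyhedral in the first case. If $P$ is admissible, then $P\subset C\subset P^\dagger$. In particular, $C=P$ if $P$ is self-polar.
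\end{theorem}
{\tt Proof.} The set $C$ is the image, under the map $(\bp,\bu)\mapsto\bp+\bu$, of the cone $M=M_1\cap M_2\subset V\times V$, where
$$
M_1\ =\ P\times P^\dagger,\qquad M_2\ =\ \{(\bp,\bu)\mid\bu-\bp\in C_0\}.
$$
Hence $C$ is convex and invariant under the even elements, and it is polyhedral in the first case. Under either assumption, $M^\circ=M_1^\circ+M_2^\circ$, see~\cite[Corollary~16.4.2 and Theorem~20.1]{R70}. Here $M_2^\circ=\{(-\bc,\bc)\mid\bc\in C_0^\circ\}$. A vector $\by$ belongs to $C^\circ$ if and only if the pair $(\by,\by)$ belongs to $M^\circ$, that is,
$$
\by\ =\ \ba-\bc\ =\ \bb+\bc\qquad\mbox{for some}\quad\ba\in P^\circ,\quad\bb\in(P^\dagger)^\circ,\quad\bc\in C_0^\circ .
$$
Equivalently, $2\by=\ba+\bb$, where $\ba\in P^\circ$, $\bb\in(P^\dagger)^\circ$, and $\ba-\bb\in C_0^\circ$. By~(\ref{eq.dag}) and the equality $C_0^\circ=\sigma C_0$, these conditions say that $\ba=\sigma\bu$ and $\bb=\sigma\bp$ with $(\bp,\bu)\in M$. Thus $C^\circ=\sigma C$. Therefore $C$ is closed and self-polar.

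If $P\subset P^\dagger$, then the choice $\bu=\bp$ shows that $P\subset C$, and hence $C\subset P^\dagger$.
\eop

\begin{cor}\label{c.alt}
Suppose there exists at least one polyhedral self-polar cone. Then every polyhedral admissible cone is contained in a polyhedral self-polar cone, and every self-polar cone is a limit of polyhedral self-polar cones.
\end{cor}
{\tt Proof.} The first claim is a part of Theorem~\ref{th.comp}. Let $C$ be self-polar. Take an increasing sequence of polyhedral cones $P_k\subset C$, invariant under the even elements, whose union is dense in $C$. They are admissible, and the cones $P_k^\dagger$ decrease to $C^\dagger=C$. Any polyhedral self-polar cones $C_k\supset P_k$ satisfy $P_k\subset C_k\subset P_k^\dagger$, so they converge to $C$.
\eop

By Example~\ref{ex.1}, {\em every finite set of vectors with nonnegative scalar products lies in a polyhedral self-dual cone, and such cones are dense among all self-dual cones}.

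\begin{remark}\label{r.size}
{\em The cone~(\ref{eq.C}) is not much more complicated than $P$. A face of $C$ is determined by its preimage, which is a face of $M$. A face of $M$ is determined by the smallest faces of $P$, $P^\dagger$, and $C_0$ containing $\bp$, $\bu$, and $\bu-\bp$ respectively, where $(\bp,\bu)$ is a relatively interior point of that face. Thus, if $P$ has $N$ faces and $C_0$ has $N_0$ faces, then $C$ has at most $N_0N^2$ faces.}
\end{remark}

\sect{3. Self-dual antinorms}

With an antinorm $g$ we associate the cone
$$
\widehat g\ =\ \bigl\{(\bx,t)\in\re^d_+\times\re\ \bigm|\ |t|\le g(\bx)\bigr\}.
$$
In this section $V=\re^d\times\re$, and $\Gamma$ is generated by the even reflection $s(\bx,t)=(\bx,-t)$ and by the odd element $-I$.

\begin{lemma}\label{l.hat}
We have $(\widehat g\,)^\dagger=\widehat{g^*}$. The self-polar cones containing $\re^d_+\times\{0\}$ are precisely the cones $\widehat f$ with self-dual $f$.
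\end{lemma}
{\tt Proof.} We use the fact that a finite upper semicontinuous concave function on $\re^d_+$ is continuous~\cite[Theorem~10.2]{R70}. In particular, $g^*$ is an antinorm. The inequality $(\bx,\by)+tr\ge0$ holds for all $(\bx,t)\in\widehat g$ if and only if $\by\ge0$ and $|r|\,g(\bx)\le(\bx,\by)$ for all $\bx\ge0$. This proves the first claim.

A self-polar cone containing $\re^d_+\times\{0\}$ lies in $\re^d_+\times\re$ and is invariant under $s$. Being self-dual, it contains no line and has interior points. Hence it has the form $\{|t|\le f(\bx)\}$, where $f$ is finite, concave, homogeneous, upper semicontinuous, and not identically zero. So $f$ is an antinorm, and $f^*=f$ by the first claim. The converse is clear.
\eop

Fix a self-dual antinorm $f_0$. The simplest choice is $f_0(\bx)=x_1$. For an arbitrary antinorm $g$, put
\begin{multline}\label{eq.S}
(Sg)(\bx)\ =\ \max_{0\le\bh\le\bx}\ \min\,\Bigl\{\ \tfrac12\bigl(g(\bx-\bh)+g^*(\bx+\bh)\bigr)\,,\\
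g(\bx-\bh)+f_0(\bh)\,,\ \ g^*(\bx+\bh)+f_0(\bh)\ \Bigr\}.
\end{multline}

\begin{theorem}\label{th.anti}
For every antinorm $g$, the function $Sg$ is a self-dual antinorm. It is piecewise linear if $g$ and $f_0$ are. If $g\le g^*$, then $g\le Sg\le g^*$.

Consequently, for $f_0(\bx)=x_1$, the autopolar conic polyhedra in $\re^d_+$ are precisely the balls of the antinorms $Sg$, where $g$ runs over all piecewise-linear antinorms.
\end{theorem}
{\tt Proof.} Apply Theorem~\ref{th.comp} to $P=\widehat g$ and $C_0=\widehat{f_0}$. The condition on interior points holds with $\bp=(1,\ldots,1,0)$ and $\bu=2\bp$. The cone $C$ consists of the points $(\by+\bz,\,t+r)$ such that $0\le\by\le\bz$ and
$$
|t|\le\alpha=g(\by),\qquad|r|\le\beta=g^*(\bz),\qquad|r-t|\le\kappa=f_0(\bz-\by).
$$
For given $\by$ and $\bz$, the sum $t+r$ fills a symmetric segment whose right end is $\min\{\alpha+\beta,\,2\alpha+\kappa,\,2\beta+\kappa\}$. Substituting $\by=\frac12(\bx-\bh)$ and $\bz=\frac12(\bx+\bh)$, we get $C=\{(\bx,t)\mid\bx\ge0,\ |t|\le(Sg)(\bx)\}$. Now Theorem~\ref{th.comp} and Lemma~\ref{l.hat} give the first three claims. The last one follows because $Sg=g$ whenever $g$ is self-dual.
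\eop

Let $\ba_1,\ldots,\ba_m$ be nonzero vectors in $\re^d_+$. The smallest antinorm whose ball contains them, and its dual, are
\begin{equation}\label{eq.g}
g(\bx)=\max\Bigl\{\sum_i t_i\ \Bigm|\ t_i\ge0,\ \sum_i t_i\ba_i\le\bx\Bigr\},\qquad g^*(\by)=\min_i\,(\ba_i,\by).
\end{equation}
Both are piecewise linear. If $(\ba_i,\ba_j)\ge1$ for all $i,j$, then $g\le g^*$.

\begin{theorem}\label{th.dense}
{\em a)} Points $\ba_1,\ldots,\ba_m\in\re^d_+$ lie in an autopolar conic polyhedron if and only if $(\ba_i,\ba_j)\ge1$ for all $i,j$, including $i=j$.

{\em b)} Every self-dual antinorm is a limit of piecewise-linear self-dual antinorms, uniformly on the simplex $\Delta=\{\bx\ge0\mid\sum_ix_i=1\}$.
\end{theorem}
{\tt Proof.} Let $f_0(\bx)=x_1$. In a), the necessity follows from the inequality $(\bx,\by)\ge f(\bx)f^*(\by)$. For the sufficiency, take $Sg$ with $g$ from~(\ref{eq.g}).

To prove b), let $f$ be self-dual and let $T_k$, $k\ge1$, be the vertex set of the $k$th barycentric subdivision of $\Delta$. Define $g_k$ by~(\ref{eq.g}) for the points $\bv/f(\bv)$, where $\bv\in T_k$ and $f(\bv)>0$. Then $g_k\le f\le g_k^*$, and $g_k=f$ on $T_k$. By concavity, $g_k$ is not smaller than the piecewise-affine interpolant of $f$, so $g_k\to f$ uniformly on $\Delta$. The continuous functions $g_k^*$ decrease pointwise to $f^*=f$, because $\bigcup_kT_k$ is dense in $\Delta$. By Dini's theorem they also converge uniformly. It remains to note that $g_k\le Sg_k\le g_k^*$.
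\eop

The map $S$ commutes with all permutations of coordinates that preserve $f_0$. As a by-product, we see that the uniqueness of the symmetric self-dual antinorm, proved in~\cite{P22} for $d=2$, does not extend to higher dimensions.

\begin{cor}\label{c.nonuniq}
For every $d\ge3$, there is a self-dual antinorm that is invariant under all permutations of coordinates and differs from $\sqrt d\,(x_1\cdots x_d)^{1/d}$.
\end{cor}
{\tt Proof.} The antinorm $f_0(\bx)=\sqrt d\,(x_1\cdots x_d)^{1/d}$ is self-dual by the inequality between the arithmetic and geometric means. Let $\ba_i$ have the $i$th coordinate $0$ and all the others equal to $(d-2)^{-1/2}$. Then $(\ba_i,\ba_j)\ge1$. For $g$ from~(\ref{eq.g}), the antinorm $Sg$ is symmetric and $(Sg)(\ba_1)\ge1$, while $f_0(\ba_1)=0$.
\eop

\sect{4. Symmetries of self-polar polyhedra}

We return to an arbitrary group $\Gamma$. In view of Corollary~\ref{c.alt}, everything depends on the existence of one polyhedral self-polar cone. A subgroup $H\subset\Gamma$ is called {\em mixed} if it contains odd elements. For such a subgroup, consider the two mutually orthogonal subspaces
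$$
V_H^+=\{\bx\mid\gamma\bx=\bx,\ \gamma\in H\},\qquad V_H^-=\{\bx\mid\gamma\bx=\chi(\gamma)\bx,\ \gamma\in H\}.
$$
Their sum is the space of vectors fixed by the even elements of $H$.

\begin{defi}\label{d.split}
A mixed subgroup $H$ {\em splits} $V$ if there is a linear subspace $D\subset V$ such that the even elements of $H$ preserve $D$ and the odd ones map it onto $D^\perp$.
\end{defi}

In other words, there is an $H$-self-polar subspace. In this case every odd element of $H$ has trace zero.

\begin{theorem}\label{th.crit}
A polyhedral $\Gamma$-self-polar cone exists if and only if every mixed subgroup $H\subset\Gamma$ has the following property:
\begin{equation}\label{eq.crit}
\dim V_H^+\ <\ \dim V_H^-\qquad\mbox{or}\qquad H\ \mbox{splits}\ V .
\end{equation}
\end{theorem}

\subsect{4.1. The necessity}

Both parts of the proof rely on removing a plane from $V$. Let $\be\in V_H^+$ and $\bn\in V_H^-$ be unit vectors, and let $V'=\{\be,\bn\}^\perp$. This subspace is invariant under $H$, and
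\begin{equation}\label{eq.dims}
\dim\,(V')_H^\pm\ =\ \dim V_H^\pm-1 .
\end{equation}
The odd elements interchange the orthogonal vectors $\be+\bn$ and $\be-\bn$. Therefore, if $C'$ is $H$-self-polar in $V'$, then $\re(\be+\bn)\oplus C'$ is $H$-self-polar in $V$. For polyhedral cones this step can be reversed.

\begin{lemma}\label{l.red}
Let $C$ be a polyhedral $H$-self-polar cone in $V$ and let $\be\in V_H^+$ be a unit vector. Then $V_H^-\ne\{0\}$, and for every unit vector $\bn\in V_H^-$ the space $V'$ has a polyhedral $H$-self-polar cone. If $C$ is a subspace, then that cone can be chosen to be a subspace.
\end{lemma}
{\tt Proof.} By the Moreau decomposition, there is a unique representation $\be=\bx+\by$ with $\bx\in C$, $\by\in C^\circ$, and $(\bx,\by)=0$. The uniqueness implies that the even elements of $H$ fix $\bx$ and $\by$, while the odd ones interchange them. So $\bx-\by$ is a unit vector in $V_H^-$. It suffices to consider $\bn=\bx-\by$. Indeed, an orthogonal map of $V_H^-$, extended by the identity on the orthogonal complement, commutes with $H$ and fixes $\be$.

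Thus $V'=\{\bx,\by\}^\perp$. Put $D=(C+\re\bx)\cap\by^\perp$. All the cones involved are polyhedral, so no closures are needed in the equalities
$$
D^\circ\ =\ (C^\circ\cap\bx^\perp)+\re\by\ =\ (C^\circ+\re\by)\cap\bx^\perp .
$$
They show that $D$ is $H$-self-polar. Since $\re\bx\subset D\subset\by^\perp$, we have $D=\re\bx\oplus C'$ with $C'=D\cap V'$. The polar of $C'$ in $V'$ is $D^\circ\cap V'$. Hence $C'$ is $H$-self-polar in $V'$, and it is a subspace if $C$ is.
\eop

{\tt Proof of Theorem~\ref{th.crit}. The necessity.} A $\Gamma$-self-polar cone is $H$-self-polar for every mixed $H$. We show by induction on $\dim V$ that the existence of a polyhedral $H$-self-polar cone $C$ implies~(\ref{eq.crit}).

If $V_H^+\ne\{0\}$, then~(\ref{eq.crit}) holds for $V'$ by Lemma~\ref{l.red} and the inductive assumption. It follows for $V$ from~(\ref{eq.dims}) and the observation after it. If $V_H^+=\{0\}$ and $V_H^-\ne\{0\}$, there is nothing to prove. Finally, let both spaces be zero. Then for each $\bx\in C$ the sum of the vectors $\gamma\bx$ over all even $\gamma\in H$ vanishes, and so $-\bx\in C$. Thus $C$ is a subspace and $H$ splits $V$.
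\eop

\subsect{4.2. The sufficiency}

Let $\bn\in V_\Gamma^-$ be a unit vector and let $W=\bn^\perp$. For a convex body $A\subset W$, put $\cone A=\{t(\bn+\ba)\mid t\ge0,\ \ba\in A\}$. Polars of bodies are taken in $W$.

\begin{lemma}\label{l.slice}
A convex body $A\subset W$ is admissible, or self-polar, if and only if $\cone A$ is. If $V$ has a polyhedral self-polar cone, then every admissible polytope in $W$ is contained in a self-polar polytope.
\end{lemma}
{\tt Proof.} The polar of $\cone A$ is $\{t(-\bn+\bb)\mid t\ge0,\ \bb\in A^\circ\}$. Since $\sigma\bn=-\bn$, we have $(\cone A)^\dagger=\cone A^\dagger$ whenever $A$ is invariant under the even elements. This gives the first claim. For an admissible polytope $P$, Theorem~\ref{th.comp} provides a polyhedral self-polar cone between $\cone P$ and $\cone P^\dagger$. It is the cone over a polytope.
\eop

We are going to construct a self-polar polytope close to the Euclidean ball. Near a point of the sphere, only the stabilizer of that point imposes restrictions. This permits an induction on the order of the group.
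\medskip

{\tt Proof of Theorem~\ref{th.crit}. The sufficiency.} We argue by induction on $|\Gamma|+\dim V$. If $\Gamma$ splits $V$, we are done. Otherwise $\dim V_\Gamma^+<\dim V_\Gamma^-$, and we fix a unit vector $\bn\in V_\Gamma^-$.

Suppose $V_\Gamma^+$ contains a unit vector $\be$. Then $V'=\{\be,\bn\}^\perp$ satisfies~(\ref{eq.crit}) for every mixed subgroup. Indeed, the inequality is inherited by~(\ref{eq.dims}), and the splitting is inherited by Lemma~\ref{l.red}. So $V'$ has a polyhedral self-polar cone $C'$, and $\re(\be+\bn)\oplus C'$ is the required cone in $V$.

Now let $V_\Gamma^+=\{0\}$ and $W=\bn^\perp$. If $W=\{0\}$, then the ray $\re_+\bn$ is self-polar. Otherwise, by Lemma~\ref{l.slice}, it is enough to find a self-polar polytope in $W$. All balls below are in $W$.
\smallskip

{\tt Step 1. The covering.} For a unit vector $\bu\in W$, its stabilizer $H_{\bu}$ is a proper subgroup of $\Gamma$. Choose $r_{\bu}\in(0,1]$ so that
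$$
|\gamma\bu-\bu|\ \ge\ 10\,r_{\bu}\qquad\mbox{for all}\quad\gamma\notin H_{\bu}.
$$
Finitely many of the balls $B_{r_{\bu}}(\bu)$ cover the unit sphere. Denote their centres by $\bu_1,\ldots,\bu_m$ and their radii by $r_1,\ldots,r_m$. Define $\rho>1$ by $\rho^2=1+\frac12\min_jr_j^2$. Take a polytope $P_0$ that is invariant under the even elements and satisfies $\rho^{-1}B\subset P_0\subset B$. It is admissible. We construct admissible polytopes $P_0\subset P_1\subset\cdots\subset P_m$ such that
\begin{equation}\label{eq.closed}
P_j^\dagger\cap B_{2r_j}(\bu_j)\ \subset\ P_j\,,\qquad j=1,\ldots,m .
\end{equation}

{\tt Step 2. The enlargement.} Suppose $P=P_{j-1}$ has been built, and write $\bu=\bu_j$, $r=r_j$, $H=H_{\bu}$. There is a polytope $Q$ with $P\subset Q\subset P^\dagger$ such that
\begin{equation}\label{eq.Q}
hQ=Q\quad\mbox{for even}\ h\in H,\qquad hQ=Q^\circ\quad\mbox{for odd}\ h\in H .
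\end{equation}
If $H$ is not mixed, we take $Q=P$. If it is, then $V$ has a polyhedral $H$-self-polar cone by the inductive assumption, and we apply Lemma~\ref{l.slice} to the group $H$. Since $P\supset\rho^{-1}B$, both $Q$ and $Q^\circ$ lie in $\rho B$.

Choose a polytope $U$ with $B_{3r}(\bu)\subset U\subset B_{4r}(\bu)$, and put $X=Q\cap U$ and $Y=Q^\circ\cap U$. For $\gamma\in\Gamma$, define
$$
X_\gamma=\gamma X,\ \ Y_\gamma=\gamma Y\quad\mbox{if $\gamma$ is even};\qquad
X_\gamma=\gamma Y,\ \ Y_\gamma=\gamma X\quad\mbox{if $\gamma$ is odd}.
$$
Let $P_j$ be the convex hull of $P$ and of all the sets $X_\gamma$. This polytope is invariant under the even elements, and $\sigma P_j$ is the convex hull of $\sigma P$ and of all the sets $Y_\gamma$.
\smallskip

{\tt Step 3. The polytope $P_j$ is admissible.} We need $(\ba,\bb)\le1$ for $\ba\in P_j$ and $\bb\in\sigma P_j$. We have $X\subset P^\dagger$ and $Y\subset P^\circ$. The sets $P^\dagger$ and $P^\circ$ are preserved by the even elements and interchanged by the odd ones. So $X_\gamma\subset P^\dagger=(\sigma P)^\circ$ and $Y_\gamma\subset P^\circ$ for all $\gamma$. This settles all the cases with $\ba\in P$ or $\bb\in\sigma P$.

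Let $\ba\in X_\gamma$ and $\bb\in Y_{\gamma'}$, and put $h=\gamma^{-1}\gamma'$. If $h\notin H$, then $|\gamma\bu-\gamma'\bu|\ge10r$. Since $\ba\in\gamma U$ and $\bb\in\gamma'U$, we get $|\ba-\bb|\ge2r$ and
$$
(\ba,\bb)\ =\ \tfrac12\bigl(|\ba|^2+|\bb|^2-|\ba-\bb|^2\bigr)\ \le\ \rho^2-2r^2\ <\ 1 .
$$
If $h\in H$, then $X_h\subset Q$ and $Y_h\subset Q^\circ$ by~(\ref{eq.Q}). The operator $\gamma^{-1}$ takes the pair $X_\gamma,Y_{\gamma'}$ to $X,Y_h$ if $\gamma$ is even and to $Y,X_h$ if $\gamma$ is odd. In both cases one set lies in $Q$ and the other in $Q^\circ$, so $(\ba,\bb)\le1$.
\smallskip

{\tt Step 4. Proof of~(\ref{eq.closed}).} Let $\bx\in P_j^\dagger$ and $|\bx-\bu|\le2r$. Then $|\bx|\le\rho$. Assume $\bx\notin Q$. Then $(\bx,\by)>1$ for some $\by\in Q^\circ$, and
$$
|\bx-\by|^2\ <\ 2\rho^2-2\ \le\ r^2 .
$$
Hence $\by\in U$, and so $\by\in Y\subset\sigma P_j$. This is impossible, because $\bx\in(\sigma P_j)^\circ$. Thus $\bx\in Q\cap U=X\subset P_j$.
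\smallskip

{\tt Step 5. The polytope $P_m$ is self-polar.} Take $\bx\in P_m^\dagger$. If $|\bx|\le\rho^{-1}$, then $\bx\in P_0$. Otherwise $\rho^{-1}<|\bx|\le\rho$, so the distance from $\bx$ to the unit sphere is at most $\rho-1\le\min_jr_j$. Therefore $\bx\in B_{2r_j}(\bu_j)$ for some $j$. Since $P_m^\dagger\subset P_j^\dagger$, inclusion~(\ref{eq.closed}) gives $\bx\in P_j\subset P_m$. Hence $P_m^\dagger=P_m$.
\eop

\subsect{4.3. Symmetric antinorms}

\begin{theorem}\label{th.sym}
Split the coordinates in $\re^d_+$ into blocks of sizes $k_1,\ldots,k_q$, and let $\cG$ be the group of all permutations inside the blocks. A $\cG$-invariant autopolar conic polyhedron exists if and only if some $k_i$ is equal to one or at least two of the $k_i$ are odd. In this case every $\cG$-invariant self-dual antinorm is a uniform limit on $\Delta$ of piecewise-linear $\cG$-invariant self-dual antinorms.
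\end{theorem}
{\tt Proof.} Let $\Gamma$ consist of the triples $(\pi,\tau,\eta)$ with $\pi\in\cG$ and $\tau,\eta\in\{1,-1\}$. They act on $V=\re^d\times\re$ by $(\bx,t)\mapsto\eta\,(\pi\bx,\tau t)$, and $\chi=\eta$. The cone $\re^d_+\times\{0\}$ is admissible. By Corollary~\ref{c.alt} and Lemma~\ref{l.hat}, the required polyhedron exists if and only if there is a polyhedral $\Gamma$-self-polar cone.

If the coordinate $x_i$ forms a block by itself, we take $f(\bx)=x_i$. Suppose two blocks have odd sizes, and let $H$ be a mixed subgroup. It permutes the coordinates of $\re^d$, and at least two of its orbits have odd length. Every orbit contributes one to $\dim V_H^-$. Now let $(\bx,t)\in V_H^+$. Then $|x_i|$ is constant on each orbit, and the signs on that orbit are determined by one of them. An odd element interchanges the positive and the negative coordinates of $\bx$, so $\bx$ vanishes on the orbits of odd length. Thus $\dim V_H^+$ is at most one plus the number of orbits of even length. Hence $\dim V_H^+<\dim V_H^-$, and Theorem~\ref{th.crit} applies.

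In the remaining case there is at most one odd block, and its size $k$ is at least three. Put $k=0$ if there is no such block. Let $\pi_0\in\cG$ be an involution that fixes the odd block pointwise and divides the other coordinates into $l$ pairs. Let $H$ be generated by $\gamma=(\pi_0,-1,-1)$ and by the elements $(\pi,1,1)$, where $\pi$ permutes only the odd block. Since $\gamma(\bx,t)=(-\pi_0\bx,t)$, we have $\dim V_H^+=l+1$ and $\dim V_H^-\le l+1$. The trace of $\gamma$ is $1-k\ne0$, so $H$ does not split $V$. Thus~(\ref{eq.crit}) fails.

For the last claim, repeat the proof of Theorem~\ref{th.dense}\,b) with a piecewise-linear $\cG$-invariant self-dual antinorm $f_0$. The sets $T_k$ are invariant under all permutations, so $g_k$ and $Sg_k$ are $\cG$-invariant.
\eop

In particular, for $d\ge2$ no autopolar conic polyhedron is invariant under all permutations, although by Corollary~\ref{c.nonuniq} the symmetric self-dual antinorm is not unique for $d\ge3$.

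\sect{5. Open problems}

Theorem~\ref{th.rate} below gives the optimal order of approximation by self-polar polytopes for smooth bodies only. In general, we obtain the square of the expected bound.
\medskip

\noindent\textbf{Problem 1}. {\em Can every convex body $K=-K^\circ$ in $\re^d$ be approximated with precision $\varepsilon$ by a polytope $Q=-Q^\circ$ with $O(\varepsilon^{-(d-1)/2})$ faces?}
\medskip

The proof of Theorem~\ref{th.crit} is constructive, but the polytopes it produces are large.
\medskip

\noindent\textbf{Problem 2}. {\em How many vertices does the smallest $\Gamma$-self-polar polytope have? What is the simplest autopolar conic polyhedron in $\re^6_+$ that is symmetric in the first three and in the last three variables?}

\sect{6. Applications}

\subsect{6.1. Polytopes congruent to their polars}

For an orthogonal operator $A$, let $m_+(A)$ and $m_-(A)$ be the multiplicities of its eigenvalues $1$ and $-1$. We say that the spectrum of $A$ is {\em symmetric} if $\lambda$ and $-\lambda$ have equal multiplicities for every $\lambda$.

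\begin{theorem}\label{th.U}
Let $A$ be an orthogonal operator in $\re^d$. A polytope $P$ with $P^\circ=AP$ exists if and only if $A$ has finite order and, for every odd $j$,
$$
m_+(A^j)\ \le\ m_-(A^j)\qquad\mbox{or}\qquad\mbox{the spectrum of $A^j\oplus(-1)$ is symmetric}.
$$
In this case every convex body $K$ with $K^\circ=AK$ is a limit of such polytopes.
\end{theorem}
{\tt Proof.} If $P^\circ=AP$, then $A^2P=P$, so $A$ has finite order. Conversely, let $A$ have finite order. Then $\gamma=A\oplus(-1)$ generates a cyclic group $\Gamma$ of even order on $V=\re^d\oplus\re$, and we put $\chi(\gamma^j)=(-1)^j$. Admissible polytopes in $\re^d$ exist: any $A^2$-invariant polytope inside $B$ is admissible. So, by Lemma~\ref{l.slice}, the required polytope exists if and only if~(\ref{eq.crit}) holds for all mixed subgroups.

These are the groups $H$ generated by $\gamma^j$ with odd $j$. For them, $\dim V_H^+=m_+(A^j)$ and $\dim V_H^-=m_-(A^j)+1$. If $H$ splits $V$, then $\gamma^j$ anticommutes with the reflection in $D$, so its spectrum is symmetric. If the spectrum is symmetric, then $\gamma^j$ is an orthogonal sum of blocks $R\oplus(-R)$ and of plane rotations by $\pi/2$. A block of the first type is split by the diagonal, and a block of the second type is split by any line. This proves the criterion.

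Finally, take $A^2$-invariant polytopes $P_k\subset K$ converging to $K$. They are admissible and $P_k^\dagger\to K$, so the last claim follows from Lemma~\ref{l.slice}.
\eop

\begin{ex}\label{ex.3}
{\em An involution $A$ takes some polytope to its polar if and only if $m_+(A)\le m_-(A)+1$. In $\re^3$, every orientation-reversing operator of finite order does so, while a rotation does so only for the angles $\pi$ and $\pm\pi/2$. For the standard complex structure in $\re^{2n}$ the condition always holds. Hence the symplectically self-polar bodies studied in~\cite{BK22} are limits of symplectically self-polar polytopes.}
\end{ex}

\subsect{6.2. Spherical bodies of constant width}

A convex body on the sphere $S^d$ has constant width $\pi/2$ if and only if it spans a self-dual cone~\cite{HN17}. Thus Corollary~\ref{c.alt} extends the theorem of Han~\cite{H24} to all dimensions: every such body is a limit of spherical polytopes of constant width. Let us estimate the rate. The central projection to the tangent space at an interior point turns the body into a convex body $K\subset\re^d$ with $K=-K^\circ$. Below, all constants depend on $K$ only, and faces of all dimensions are counted.

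\begin{theorem}\label{th.rate}
Let $K=-K^\circ$ be a convex body in $\re^d$, $d\ge2$. For every small $\varepsilon>0$, there is a polytope $Q=-Q^\circ$ with $O(\varepsilon^{-(d-1)})$ faces such that $(1-\varepsilon)K\subset Q\subset(1-\varepsilon)^{-1}K$. If $\partial K$ is of class $C^2$ and has positive curvature, then $O(\varepsilon^{-(d-1)/2})$ faces suffice, and this order is optimal.
\end{theorem}
{\tt Proof.} Let $\Gamma=\{I,-I\}$ act on $\re\times\re^d$, with $\bn=(1,0)$ and $C_0=\re^{d+1}_+$. For a polytope $P$ with $(1-\varepsilon)K\subset P\subset K$, let $C=\cone Q$ be given by~(\ref{eq.C}) applied to $\cone P$. Then $Q=-Q^\circ$ and $P\subset Q\subset P^\dagger\subset(1-\varepsilon)^{-1}K$. By~\cite{AAFM22}, every convex body in $\re^d$ is within Hausdorff distance $\varepsilon$ of a polytope with $O(\varepsilon^{-(d-1)/2})$ faces. After rescaling, such a polytope can be taken as $P$. So the first claim follows from Remark~\ref{r.size}.

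Now let $K$ be smooth with positive curvature. For $\ba\in\partial K$, let $\ba'$ be the unique point of $\partial K$ with $(\ba,\ba')=-1$. The map $\ba\mapsto\ba'$ is a Lipschitz involution, and for $\ba,\bb\in\partial K$ the quantity $1+(\ba',\bb)$ lies between two positive multiples of $|\ba-\bb|^2$. Let $P$ be the convex hull of a maximal $\delta$-separated subset of $\partial K$. Then $P\supset(1-O(\delta^2))K$ and $P^\dagger\subset(1+O(\delta^2))K$, so we can take $\delta$ of order $\sqrt\varepsilon$. For $\ba\ne0$, let $\ba_0$ be its radial projection to $\partial K$. We claim that
\begin{equation}\label{eq.near}
\ba,\bb\in P^\dagger,\quad(\ba,\bb)\le-1\qquad\Longrightarrow\qquad|\bb_0-\ba_0'|=O(\delta).
\end{equation}
Indeed, $\ba$ and $\bb$ are at most $1+O(\delta^2)$ times longer than $\ba_0$ and $\bb_0$, and hence $1+(\ba_0,\bb_0)=O(\delta^2)$.

Every proper face of $P$ lies in a hyperplane $(\ba,\cdot)=-1$ with $\ba\in P^\dagger$. By~(\ref{eq.near}), it has diameter $O(\delta)$. Therefore each ball of radius $O(\delta)$ meets $O(1)$ proper faces, and $P$ has $O(\delta^{-(d-1)})$ faces in total.

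Consider a nonzero proper face of $C$ and a relatively interior point $(\bp,\bu)$ of its preimage in $M$. Let $F$ be the smallest face of $\cone P$ containing $\bp$, and let $F'=(\cone P)\cap\bu^\perp$. The face $F'$ determines the smallest face of $\cone P^\dagger$ containing $\bu$. By Remark~\ref{r.size}, it suffices to count the pairs $F,F'$, and we may assume that both faces are nonzero. Since $C$ is self-dual, there is $(\tilde\bp,\tilde\bu)\in M$ such that $\tilde\bp+\tilde\bu$ is nonzero and orthogonal to $\bp+\bu$. In the identity
$$
0\ =\ (\bp+\bu,\,\tilde\bp+\tilde\bu)\ =\ (\bu-\bp,\,\tilde\bu-\tilde\bp)+2(\bp,\tilde\bu)+2(\bu,\tilde\bp)
$$
the three terms on the right are nonnegative, so they all vanish. It follows that $F\perp\tilde\bu$ and $(\bu,\tilde\bu)=-(\bp,\tilde\bp)\le0$. The first coordinate of $\bu$ is not smaller than that of $\bp$, so $\bu\ne0$, and likewise $\tilde\bu\ne0$. Thus $\bu$ and $\tilde\bu$ are positive multiples of $(1,\ba)$ and $(1,\bb)$, where $\ba,\bb\in P^\dagger$ and $(\ba,\bb)\le-1$.

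Apply~(\ref{eq.near}) three times. Up to $O(\delta)$, the vertices of $F'$ coincide with $\ba_0'$, the vertices of $F$ coincide with $\bb_0'$, and $\bb_0$ coincides with $\ba_0'$. So $F'$ lies within $O(\delta)$ of $\bv'$, where $\bv$ is any vertex of $F$. This leaves $O(1)$ choices of $F'$ for each $F$. Hence $Q$ has $O(\delta^{-(d-1)})$ faces.

For the optimality, let $Q$ be any polytope between $(1-\varepsilon)K$ and $(1-\varepsilon)^{-1}K$. For each $\ba\in\partial K$, some vertex $\bb$ of $Q$ satisfies $1+(\ba',\bb)\le\varepsilon$, and then $|\bb_0-\ba|=O(\sqrt\varepsilon)$. So the number of vertices is at least of order $\varepsilon^{-(d-1)/2}$.
\eop

\subsect{6.3. Linear programming and piecewise isometries}

Suppose $P\subset\re^n$ is a linear image of a cone defined by $N$ linear inequalities and some equations. By the Farkas lemma, the same is true for its dual. So the self-dual cone~(\ref{eq.C}) with $C_0=\re^n_+$ has such a description with $2N+n$ inequalities, however many faces it has. Similarly, for $g$ from~(\ref{eq.g}) and $f_0(\bx)=x_1$, the value $(Sg)(\bx)$ is found by a linear program with $O(m+d)$ variables and constraints.

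Ben-Tal and Nemirovski~\cite{BN01} proved that the Lorentz cone in $\re^n$ is approximated with relative error $\varepsilon$ by a projection of a cone with $O(n\log\frac2\varepsilon)$ inequalities. After rescaling, that approximation lies inside the Lorentz cone and is admissible. Thus {\em the same bound is attained by a self-dual polyhedral cone}.

Finally, Theorem~\ref{th.comp} contains the spherical case of Brehm's extension theorem~\cite{B81} and gives a formula for the extension. Let $\bz_i,\bw_i$, $i=1,\ldots,m$, be unit vectors in $\re^n$ with $|\bw_i-\bw_j|\le|\bz_i-\bz_j|$. Let $\Gamma$ be generated by the odd reflection $\sigma(\bz,\bw)=(\bz,-\bw)$ of $\re^n\times\re^n$. The diagonal is a self-polar subspace, and the cone $P$ spanned by the pairs $(\bz_i,\bw_i)$ is admissible. Let $C$ be given by~(\ref{eq.C}).

As in Lemma~\ref{l.red}, the two Moreau components of $(\bz,0)$ are interchanged by $\sigma$. Hence the projection of $(\bz,0)$ to $C$ has the form $\frac12(\bz,R(\bz))$ with $|R(\bz)|=|\bz|$. The projection to a polyhedral cone is continuous and piecewise linear, so $R$ is continuous and piecewise orthogonal. The uniqueness of the Moreau decomposition gives $R(\bz_i)=\bw_i$. Thus the piecewise isometry extending the data is evaluated at any point by one convex quadratic program with $O(m+n)$ variables and constraints.

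\begin{thebibliography}{99}

\bibitem{ASW23} S.~Artstein-Avidan, S.~Sadovsky, K.~Wyczesany, {\em A zoo of dualities}, J. Geom. Anal. 33 (2023).

\bibitem{AAFM22} R.~Arya, S.~Arya, G.\,D.~da Fonseca, D.\,M.~Mount, {\em Optimal bound on the combinatorial complexity of approximating polytopes}, ACM Trans. Algorithms 18 (2022).

\bibitem{BF76} G.\,P.~Barker, J.~Foran, {\em Self-dual cones in Euclidean spaces}, Linear Algebra Appl. 13 (1976), 147--155.

\bibitem{BW09} H.\,H.~Bauschke, X.~Wang, {\em The kernel average for two convex functions and its application to the extension and representation of monotone operators}, Trans. Amer. Math. Soc. 361 (2009), 5947--5965.

\bibitem{BN01} A.~Ben-Tal, A.~Nemirovski, {\em On polyhedral approximations of the second-order cone}, Math. Oper. Res. 26 (2001), 193--205.

\bibitem{BK22} M.~Berezovik, R.~Karasev, {\em Symplectic polarity and Mahler's conjecture}, arXiv:2211.14630.

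\bibitem{B81} U.~Brehm, {\em Extensions of distance reducing mappings to piecewise congruent mappings on $\re^m$}, J. Geom. 16 (1981), 187--193.

\bibitem{B36} H.~B\"uckner, {\em \"Uber Fl\"achen von fester Breite}, Jahresber. Deutsch. Math.-Verein. 46 (1936), 96--139.

\bibitem{H24} H.~Han, {\em Approximation of spherical convex bodies of constant width $\pi/2$}, arXiv:2409.00596.

\bibitem{HN17} H.~Han, T.~Nishimura, {\em Self-dual Wulff shapes and spherical convex bodies of constant width $\pi/2$}, J. Math. Soc. Japan 69 (2017); arXiv:1511.04165.

\bibitem{J21} A.~Jensen, {\em Self-polar polytopes}, Contemp. Math. 764 (2021); arXiv:1902.00784.

\bibitem{M23} M.\,S.~Makarov, {\em Antinorms and self-polar polyhedra}, Siberian Math. J. 64 (2023).

\bibitem{MP24} M.~Makarov, V.\,Yu.~Protasov, {\em Autopolar conic bodies and polyhedra}, arXiv:2407.04137.

\bibitem{PZ05} J.-P.~Penot, C.~Z\u{a}linescu, {\em Some problems about the representation of monotone operators by convex functions}, ANZIAM J. 47 (2005), 1--20.

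\bibitem{P22} V.\,Yu.~Protasov, {\em Antinorms on cones: duality and applications}, Linear Multilinear Algebra 70 (2022); arXiv:2109.11882.

\bibitem{R70} R.\,T.~Rockafellar, {\em Convex Analysis}, Princeton University Press, 1970.

\bibitem{SS95} B.~Servatius, H.~Servatius, {\em The 24 symmetry pairings of self-dual maps on the sphere}, Discrete Math. 140 (1995), 167--183.

\end{thebibliography}

\end{document}
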